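\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Bral}{\operatorname{Br}_{\mathrm{al}}}
\newcommand{\Brnral}{\operatorname{Br}_{\mathrm{nr,al}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\act}[2]{{}^{#1}\!#2}

\title{Short cocharacters and the unramified Brauer group of homogeneous spaces}
\author{Claude}
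\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
Nous red\'emontrons directement la formule de Lucchini Arteche pour le groupe de
Brauer non ramifi\'e alg\'ebrique du quotient d'un groupe semi-simple simplement
connexe par un sous-groupe fini. Les valuations qui d\'etectent la ramification
proviennent de cocaract\`eres de longueur minimale. La preuve vaut sur tout corps
dans lequel l'ordre du sous-groupe est inversible.

\medskip
Mots cl\'es : groupe de Brauer non ramifi\'e, espaces homog\`enes, valuations,
cocaract\`eres.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
We give a direct proof of Lucchini Arteche's formula for the algebraic unramified
Brauer group of the quotient of a semisimple simply connected group by a finite
subgroup. The valuations that detect ramification come from cocharacters of
minimal length. The proof works over every field in which the order of the
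subgroup is invertible.

\medskip
Key words: unramified Brauer group, homogeneous spaces, valuations, cocharacters.
\end{abstract}

\section{Introduction}

Unramified Brauer classes on a variety $V$ can obstruct its rationality and, over
a global field, weak approximation. For a homogeneous space one wants to read
these classes off the stabilizer. This note concerns their algebraic part
$\Brnral V$ when $V=G\backslash G'$, with $G'$ semisimple and simply connected and
$G$ finite. It is a subgroup of $H^1(k,M)$, where $M$ is the character group
of~$G$.

Over number fields this subgroup was determined by Harari \cite{Har} and studied
further by Demarche \cite{Dem}. Borovoi, Demarche and Harari \cite{BDH} treated
abelian stabilizers, among others, over more general fields. For arbitrary finite
$G$, Lucchini Arteche proved that the class of a cocycle $a$ is unramified exactly
when
\[a_\sigma(N_\sigma(b))=1\qquad\text{for all $b\in G$ and all $\sigma\in\Gamma_k$},\]
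where $N_\sigma$ is a norm along the orbit of the conjugacy class of $b$
(Definition~\ref{def norm}). He did so in characteristic $0$
\cite[Th\'eor\`eme 4.15]{LA14} and over finite fields of characteristic prime to
$|G|$, where it is enough to take for $\sigma$ the Frobenius
\cite[Th\'eor\`eme 4.5]{LA14}. Over finite fields his proof uses Gabber's
alterations, evaluation at local points, the Bruhat--Tits theorem on the vanishing
of $H^1$ and local duality. Following \cite{CTK}, he then reaches characteristic
$0$ through resolution of singularities, specialization of Picard groups and
Chebotarev's theorem.

The extension to other stabilizers in \cite{LA15} and the version without rational
points of Harpaz and Wittenberg \cite[Proposition 3.3]{HW} build on this theorem.
Another approach, which also sees transcendental classes, goes back to Bogomolov
\cite{Bog} and uses inertia groups. Colliot-Th\'el\`ene \cite{CT14} developed it
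for constant subgroups of $\mathrm{SL}_N$. Its generalization
\cite[Theorem 5.1]{LA19} excludes certain real fields, and one of its two
inclusions depends on the arithmetic results of \cite{BDH}. Loughran and Santens
\cite[\S\S5--6]{LS} use residues indexed by conjugacy classes on the stack $BG$,
which corresponds to $G'=\mathrm{SL}_N$. To pass from there to other groups $G'$
one needs a further comparison theorem, such as \cite[Proposition 26]{LA15}, which
comes from a remark of Colliot-Th\'el\`ene.

\medskip
Our aim is to prove the formula for all $G'$ and all base fields at once, using
none of these results. We need only the usual description of residues, tame
inertia, and the basic theory of roots and maximal tori. The text is arranged as
follows:
\begin{itemize}
\item[\S\ref{sec cochar}:] the shortest cocharacters through an element $b$ form
one orbit under a connected group;
\item[\S\ref{sec formula}:] the formula over an arbitrary field
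(Theorem~\ref{main}), and its proof;
\item[\S\ref{sec appl}:] the two cohomological formulas of \cite{LA14}, as a
consequence.
\end{itemize}

That the formula is sufficient for a class to be unramified follows from
Bogomolov's inertia argument. The difficulty is in the converse, where one must
produce, for a given pair $(\sigma,b)$, a valuation fixed by $\sigma$. We take the
order of vanishing along a generic shortest cocharacter through $b$. This involves
no choice, so the Galois invariance is automatic.

The ingredients of this construction have classical sources. Valuations defined by
generic translates of a curve appear in Luna and Vust \cite{LV}, and Kempf
\cite{Kem} obtains Galois-stable families of cocharacters by optimizing with
respect to a length. Lemma~\ref{orbit} is a form of the fact that an alcove is a
fundamental domain for the affine Weyl group \cite[VI, \S2]{Bou}, and is closely
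related to Steinberg's theorem on connected centralizers \cite{Ste}; we prove it
directly. We have not seen these ideas applied to the present formula.

\section{Notation and conventions}\label{sec notation}

Let $k$ be any field, $\bar k$ a separable closure and
$\Gamma=\Gamma_k=\mathrm{Gal}(\bar k/k)$. We fix a semisimple simply connected
$k$-group $G'$ and a finite $k$-subgroup $G$ whose order is invertible in $k$, and
put $V=G\backslash G'$. We identify $G$ with $G(\bar k)$, write $\sim$ for
conjugacy in $G$, and write $\bar b$ for the image of $b$ in $G^\ab$. Let $n$ be
the exponent of $G$, let $\zeta\in\bar k$ be a primitive $n$-th root of unity, and
let $M=\Hom(G,\mu_n)$.

We work with the function fields
\[K=k(V)\ \subset\ L=\bar k(V)\ \subset\ E=\bar k(G').\]
The extension $L/K$ is Galois with group $\Gamma$. The extension $E/L$ is Galois,
and its automorphisms are the maps $g^*$ for $g\in G$, where $(g^*f)(x)=f(gx)$.
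The group $\Gamma$ acts on $E$ too, and
\[(gh)^*=h^*\circ g^*,\qquad \sigma\circ g^*=(\act{\sigma}{g})^*\circ\sigma.\]
A \emph{valuation of $L$} will mean a valuation $v\colon L^*\to\Z$ that is trivial
on $\bar k^*$. It need not be surjective, and may be zero. Its stabilizer in
$\Gamma$ is denoted by $\Gamma_v$.

Put $\Br_1V=\ker[\Br V\to\Br V_{\bar k}]$ and $\Bral V=\Br_1V/\Br k$. The image of
the unramified classes of $\Br_1V$ in this quotient is $\Brnral V$. Constant
classes are unramified. A class killed by $n$ is unramified if and only if it has
zero residue at each discrete valuation of $K$ trivial on $k$; see \cite{CT95}. We
recall two standard descriptions. Each depends on a sign convention that has no
effect on our statements.

\paragraph*{The identification $\Bral V=H^1(k,M)$.}
(See \cite[\S6]{San} and \cite[\S1.5]{CTS}.) We have $\bar k[G']^*=\bar k^*$ and
$\Pic G'_{\bar k}=0$. Hence pushing out the torsor $G'\to V$ along characters
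gives an isomorphism $M\simeq\Pic V_{\bar k}$, and there is an exact sequence
\begin{equation}\label{div}
1\to L^*/\bar k^*\to\Div V_{\bar k}\to\Pic V_{\bar k}\to0.
\end{equation}
Inside $\Br K$, the group $\Br_1V$ is the kernel of
$H^2(\Gamma,L^*)\to H^2(\Gamma,\Div V_{\bar k})$. As $V(k)\ne\emptyset$, there is
an isomorphism $\Bral V\simeq H^1(k,\Pic V_{\bar k})$. It sends $A\in\Br_1V$ to
the unique class whose coboundary for \eqref{div} is the image of $A$ in
$H^2(\Gamma,L^*/\bar k^*)$.

\paragraph*{Residues.}
(See \cite[XII, \S3]{Ser} and \cite[\S1.4]{CTSk}.) The constant field extension
$L/K$ is unramified at every discrete valuation of $K$ trivial on $k$. So these
valuations, once normalized, are the restrictions of the surjective valuations $v$
of $L$, and $\Gamma_v$ is the Galois group of the residue extension. The residue
at $v|_K$ of a class in $H^2(\Gamma,L^*)$ is its image under
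\begin{equation}\label{res}
H^2(\Gamma,L^*)\to H^2(\Gamma_v,L^*)\xrightarrow{\ v\ }H^2(\Gamma_v,\Z)
\simeq\Hom_{\mathrm{cont}}(\Gamma_v,\Q/\Z).
\end{equation}

\section{Cocharacters of minimal length}\label{sec cochar}

In this section $k$ is perfect and we work over $\bar k$. For a cocharacter
$\lambda\colon\Gm\to G'$, let $|\lambda|^2$ be the sum of the squares of its
weights on the Lie algebra of $G'$, counted with multiplicity. This nonnegative
integer is unchanged by conjugation and by $\Gamma$. Given $b\in G$, let
$\Lambda_b$ be the set of cocharacters that minimize $|\lambda|^2$ subject to
$\lambda(\zeta)=b$. Let $H$ be the identity component of the (reduced) centralizer
of $b$ in $G'$.

\begin{lem}\label{orbit}
The set $\Lambda_b$ is nonempty and is a single orbit under conjugation by $H$.
\end{lem}

The facts on tori and roots used in the proof can be found in
\cite[\S\S6.4, 8.1]{Spr} and \cite[VI, \S1.3]{Bou}.

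\begin{proof}
Being semisimple, $b$ lies in a maximal torus $T$ of $G'$, which is then a maximal
torus of $H$. Let $Y$ be its cocharacter lattice. Evaluation at $\zeta$ identifies
$Y/nY$ with the $n$-torsion of $T$, so $\Lambda_b$ is nonempty. It is clearly
stable under $H$. The image of a member of $\Lambda_b$ is a torus containing $b$,
so it lies in $H$ and is $H$-conjugate to a subtorus of $T$. It thus remains to
show that any $\lambda,\lambda'\in\Lambda_b\cap Y$ are $H$-conjugate.

On $Y$ we have $|\lambda|^2=\sum_\gamma\langle\gamma,\lambda\rangle^2$, the sum
being over the roots. This form comes from a scalar product $(\ ,\ )$ invariant
under the Weyl group. Since $G'$ is simply connected, the coroots generate $Y$.
Write
\[\lambda'=\lambda+n(\gamma_1^\vee+\dots+\gamma_m^\vee)\]
with $m$ minimal, repetitions being allowed. We argue by induction on $m$, the
case $m=0$ being trivial. Two coroots with negative scalar product add up to a
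coroot or to zero, so $(\gamma_i^\vee,\gamma_j^\vee)\ge0$ for all $i,j$. Now
\[0=|\lambda'|^2-|\lambda|^2
=\sum_i\bigl(|\lambda+n\gamma_i^\vee|^2-|\lambda|^2\bigr)
+n^2\sum_{i\ne j}(\gamma_i^\vee,\gamma_j^\vee).\]
The terms of the first sum are also nonnegative, because $\lambda\in\Lambda_b$.
Hence every term vanishes. In particular $\lambda_1=\lambda+n\gamma_1^\vee$ lies
in $\Lambda_b$, and
\[\langle\gamma_1,\lambda\rangle
=2(\lambda,\gamma_1^\vee)/(\gamma_1^\vee,\gamma_1^\vee)=-n.\]
So $\lambda_1$ is the image of $\lambda$ under the reflection in $\gamma_1$. This
reflection is induced by an element of the group generated by the root subgroups
$U_{\gamma_1}$ and $U_{-\gamma_1}$. These lie in $H$, since they are connected and
$\gamma_1(b)=\zeta^{-n}=1$. Thus $\lambda$ is $H$-conjugate to $\lambda_1$, which
is $H$-conjugate to $\lambda'$ by induction.
\end{proof}

\begin{rem}
Simple connectedness is needed here. For $b=\mathrm{diag}(-1,1)$ in
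$\mathrm{PGL}_2$ and $n=2$, the set $\Lambda_b$ has exactly two elements.
\end{rem}

\section{A formula for the group \texorpdfstring{$\Brnral$}{Br nr,al}}
\label{sec formula}

\subsection{An algebraic formula over an arbitrary field}

The field $k$ is again arbitrary. The following maps were introduced in
\cite{LA14}.

\begin{defi}\label{def norm}
For $\sigma\in\Gamma$, let $q(\sigma)\in(\Z/n\Z)^*$ be given by
$\sigma(\zeta)=\zeta^{q(\sigma)}$, and let $\varphi_\sigma$ be the permutation of
$G$ given by
\[\varphi_\sigma(b)=\bigl(\act{\sigma^{-1}}{b}\bigr)^{q(\sigma)}.\]
The \emph{$\sigma$-norm} of $b\in G$ is
\[N_\sigma(b)=\prod_{i=0}^{n_{\sigma,b}-1}\overline{\varphi_\sigma^i(b)}\in G^\ab,\]
where $n_{\sigma,b}$ is the least $m\ge1$ with $\varphi_\sigma^m(b)\sim b$.
\end{defi}

\begin{thm}\label{main}
Let $k$ be a field, $G'$ a semisimple simply connected $k$-group, $G\subset G'$ a
finite $k$-subgroup of order invertible in $k$, and $V=G\backslash G'$. Let $a$ be
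any cocycle representing a class $\alpha\in H^1(k,M)=\Bral V$. The following are
equivalent:
\begin{itemize}
\item[\rm(i)] $\alpha\in\Brnral V$;
\item[\rm(ii)] $a_\sigma(b)=1$ for all $\sigma\in\Gamma$ and $b\in G$ such that
$\varphi_\sigma(b)\sim b$;
\item[\rm(iii)] $a_\sigma(N_\sigma(b))=1$ for all $\sigma\in\Gamma$ and $b\in G$.
\end{itemize}
If $k$ is finite, with Frobenius $s$, they are also equivalent to:
\begin{itemize}
\item[\rm(iv)] $a_s(N_s(b))=1$ for all $b\in G$.
\end{itemize}
\end{thm}

\begin{rem}
In characteristic $0$, the equivalence of (i) and (iii) is
\cite[Th\'eor\`eme 4.15]{LA14}. The equivalence of (i) and (iv) is
\cite[Th\'eor\`eme 4.5]{LA14}, where $N_s$ is written $N_q$. Condition (ii) is the
form used in \cite[Proposition 3.3]{HW}.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

We attach to each valuation $v$ of $L$ a homomorphism $\rho_v\colon M\to\mu_n$
that computes the residue at $v$. We then show that the $\rho_v$ with $v$ fixed by
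$\sigma$ are exactly the evaluations at the elements $b$ with
$\varphi_\sigma(b)\sim b$.

\paragraph*{Step 1: Computing the residues.}
Let $S$ be the group of those $f\in E^*$ for which there is a character
$\chi_f\in M$ with $g^*f=\chi_f(g)f$ for all $g\in G$. By Hilbert's Theorem 90
every character occurs, so we have an exact sequence of $\Gamma$-modules
\begin{equation}\label{semi}
1\to L^*\to S\xrightarrow{\,f\mapsto\chi_f\,}M\to1.
\end{equation}
Let $A\in H^2(\Gamma,L^*)$ be the coboundary of $\alpha$. It is killed by $n$.

A function $f\in S$ is a rational section of the line bundle on $V_{\bar k}$
attached to $\chi_f$. Taking its divisor gives a morphism from \eqref{semi} to
\eqref{div} which induces $M\simeq\Pic V_{\bar k}$. Since
$L^*\to\Div V_{\bar k}$ factors through $S$, the class $A$ lies in $\Br_1V$. By
naturality of the coboundary, it represents $\alpha$.

If $f\in S$, then $f^n\in L^*$. For a valuation $v$ of $L$ we may therefore put
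\[\rho_v(\chi_f)=\zeta^{v(f^n)},\]
and this does not change when $f$ is multiplied by an element of $L^*$. The map
$f\mapsto v(f^n)/n$ defines a $\Gamma_v$-equivariant morphism from \eqref{semi} to
$0\to\Z\to\Q\to\Q/\Z\to0$. So the image of $A$ under \eqref{res} is the character
$\sigma\mapsto\rho_v(a_\sigma)$, once $\zeta^i$ is identified with $i/n$. Hence
\begin{equation}\label{crit}
\alpha\in\Brnral V\iff
\rho_v(a_\sigma)=1\text{ for all $v$ and all $\sigma\in\Gamma_v$.}
\end{equation}
Nonsurjective valuations add no condition here, since $\rho_0=1$, while
$\rho_{dv}=\rho_v^d$ and $\Gamma_{dv}=\Gamma_v$ for $d\ge1$.

\paragraph*{Step 2: From a valuation to an element of $G$.}
\emph{If $\sigma$ fixes $v$, there is $b\in G$ with $\varphi_\sigma(b)\sim b$ and
$\rho_v(\chi)=\chi(b)$ for all $\chi\in M$.}

For $v=0$ take $b=1$. If $b$ works for $v$, then $b^d$ works for $dv$. So assume
that $v$ is surjective. Extend it to a valuation $w$ of $E$, with value group
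$\frac1e\Z$, uniformizer $\pi$ and maximal ideal $\mathfrak m$. As $|G|$ is
invertible in $k$, the ramification is tame, and
$g\mapsto g^*\pi/\pi\bmod\mathfrak m$ is an isomorphism from the inertia group
onto $\mu_e$ \cite[IV, \S2]{Ser}. In particular $e$ divides $n$. Let $b$ be the
element sent to $\zeta^{n/e}$. Writing $f$ as a unit times a power of $\pi$, we
get
\begin{equation}\label{inertia}
b^*f/f\equiv\zeta^{nw(f)}\pmod{\mathfrak m}\qquad\text{for all }f\in E^*.
\end{equation}
This property determines $b$ in $G$: it forces $b$ to lie in the inertia group and
prescribes its image in $\mu_e$. For $f\in S$ it gives
$\chi_f(b)=\rho_v(\chi_f)$.

Both $w$ and $w\circ\sigma$ extend $v$, and $G$ permutes the extensions of $v$
transitively. So there is $c\in G$ such that $\theta=\sigma\circ c^*$ preserves
$w$. Put $b'=c\,\varphi_\sigma(b)\,c^{-1}$. Then
$\theta\circ(b')^*=(b^{q(\sigma)})^*\circ\theta$. Applying \eqref{inertia}
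repeatedly, starting from $\theta(f)$, we find
\[\theta\bigl((b')^*f/f\bigr)\equiv\zeta^{q(\sigma)nw(f)}
=\theta\bigl(\zeta^{nw(f)}\bigr)\pmod{\mathfrak m}.\]
Thus $b'$ also satisfies \eqref{inertia}, and $b'=b$.

\paragraph*{Step 3: From an element of $G$ to a valuation.}
\emph{If $\varphi_\sigma(b)\sim b$, there is a valuation $v$ of $L$, fixed by
$\sigma$, with $\rho_v(\chi)=\chi(b)$ for all $\chi\in M$.}

We may assume that $k$ is perfect. Indeed, passing to the perfect closure changes
none of $\Gamma$, $G$, $M$, and the valuation obtained there can be restricted to
$L$. Take $\Lambda_b$ and $H$ as in Section~\ref{sec cochar}, and choose
$\lambda_0\in\Lambda_b$. The variety $H\times G'$ is integral, and the surjective
morphism
\[\Gm\times H\times G'\to G',\qquad(t,h,x)\mapsto h\lambda_0(t)h^{-1}x\]
embeds $E$ in $\bar k(H\times G')(t)$. Let $w\colon E^*\to\Z$ be the restriction
of the $t$-adic valuation.

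Replacing $t$ by $\zeta t$ multiplies $h\lambda_0(t)h^{-1}x$ on the left by $b$.
So the image $\tilde f$ of $f\in S$ satisfies
$\tilde f(\zeta t)=\chi_f(b)\tilde f(t)$. Comparing the terms of lowest degree in
$t$ gives
\[\zeta^{w(f)}=\chi_f(b).\]
It follows that $w(L^*)\subset n\Z$, and that the valuation $v=\frac1n w|_L$
satisfies $\rho_v(\chi)=\chi(b)$.

It remains to see that $\sigma$ fixes $v$. For a nonzero $f\in\bar k[G']$ and a
cocharacter $\lambda$, let $o_\lambda(f)$ be the order at $t=0$ of
$f(\lambda(t)x)\in\bar k[G'][t,t^{-1}]$. A coefficient of
$\tilde f\in\bar k[H\times G'][t,t^{-1}]$ is nonzero if and only if it stays
nonzero at some $h\in H(\bar k)$. So Lemma~\ref{orbit} gives
\begin{equation}\label{min}
w(f)=\min_{\lambda\in\Lambda_b}o_\lambda(f).
\end{equation}
Choose $c\in G$ with $c\,\varphi_\sigma(b)\,c^{-1}=b$, and put
\[\theta=\sigma\circ c^*,\qquad
\lambda^\dagger=c\,(\act{\sigma^{-1}}{\lambda})\,c^{-1}.\]
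The map $\lambda\mapsto\lambda^\dagger$ is a length-preserving permutation of the
cocharacters, and
$\lambda^\dagger(\zeta)
=c\,\sigma^{-1}\bigl(\lambda(\zeta)^{q(\sigma)}\bigr)\,c^{-1}$
equals $b$ exactly when $\lambda(\zeta)=b$. Hence it permutes $\Lambda_b$.
Moreover
\[o_\lambda(\theta(f))=o_{\act{\sigma^{-1}}{\lambda}}(c^*f)=o_{\lambda^\dagger}(f),\]
where the second equality is the change of variable $x\mapsto cx$. By \eqref{min},
$\theta$ preserves $w$ on $\bar k[G']$, hence on $E$. Since $\theta$ acts on $L$
as $\sigma$, the valuation $v$ is fixed by $\sigma$.

\paragraph*{Step 4: End of the proof.}
Steps 2 and 3 turn \eqref{crit} into the equivalence of (i) and (ii). The rest is
formal. The maps $\varphi_\sigma$ define a continuous right action of $\Gamma$ on
the set $G$ which respects conjugacy, and
$(\act{\sigma}{\chi})(b)=\chi(\varphi_\sigma(b))$ for $\chi\in M$. The cocycle
relation therefore reads
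\begin{equation}\label{cocycle}
a_{\sigma\tau}(b)=a_\sigma(b)\,a_\tau(\varphi_\sigma(b)).
\end{equation}
For $m=n_{\sigma,b}$ we obtain
\begin{equation}\label{norm}
a_\sigma(N_\sigma(b))=a_{\sigma^m}(b),\qquad\varphi_{\sigma^m}(b)\sim b.
\end{equation}
Thus (ii) implies (iii). Conversely, (ii) is the case $n_{\sigma,b}=1$ of (iii).

Finally, let $k$ be finite. Clearly (iii) implies (iv). By \eqref{cocycle}, the
map $\sigma\mapsto a_\sigma(b)$ is a continuous homomorphism on the open subgroup
$\{\sigma\in\Gamma\mid\varphi_\sigma(b)\sim b\}$. This subgroup is topologically
generated by $s^{n_{s,b}}$, so \eqref{norm} shows that (iv) implies (ii).\qed

\section{Application: the cohomological formulas}\label{sec appl}

Two further descriptions of $\Brnral V$ are given in
\cite[Th\'eor\`eme 4.1 and Proposition 4.23]{LA14}. Their statements involve the
cup product over a local field, and both are translations of condition (ii).

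\begin{cor}
With the notation of Theorem \ref{main}, assume one of the following:
\begin{itemize}
\item[\rm(a)] $k$ is finite and $F=k((t))$;
\item[\rm(b)] $k=F$ is a nonarchimedean local field, $G$ is split by an unramified
extension, and $|G|$ is prime to the residue characteristic.
\end{itemize}
Then $\alpha\in\Brnral V$ if and only if, for every finite unramified extension
$F'/F$, the class $\alpha_{F'}$ is orthogonal to the image of
$H^1(F',G)\to H^1(F',G^\ab)$.
\end{cor}

\begin{proof}
We use three standard facts about $F'$. Let $q'$ be the order of its residue
field.
\begin{enumerate}
\item Its tame Galois group is presented by a Frobenius lift $\sigma$, a generator
$\tau$ of tame inertia and the relation $\sigma\tau\sigma^{-1}=\tau^{q'}$
\cite[Theorem 7.5.3]{NSW}.
\item The subgroups of $H^1(F',M)$ and $H^1(F',G^\ab)$ formed by the classes
trivial on inertia are exact annihilators of each other
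\cite[Theorem 7.2.15]{NSW}.
\item If $a$ is trivial on inertia and $y\in Z^1(F',G^\ab)$, then $[a]\cup[y]=0$
if and only if $a_\sigma(y_\tau)=1$. This is the formula
$\partial([a]\cup[y])=\pm[a]\cup\partial[y]$ for the residue $\partial$
\cite[Part I, \S\S6--7]{GMS}, together with the injectivity of $\partial$ on
$H^2(F',\mu_n)$.
\end{enumerate}

Since $\Gamma_F$ surjects onto $\Gamma$, condition (ii) can be tested over $F$.
Both (ii) and the orthogonality condition force $a$ to be trivial on inertia. For
(ii), this is because inertia acts trivially on $G$ and on $\mu_n$. For the
orthogonality condition it follows from fact 2, since a $G^\ab$-valued cocycle
trivial on inertia lifts to $G$: one lifts its value at Frobenius. So we may
assume that $a$ is trivial on inertia.

A cocycle $y\in Z^1(F',G)$ is trivial on wild inertia. By fact 1, it amounts to a
pair $(y_\sigma,y_\tau)$ with
$y_\sigma\,\act{\sigma}{y_\tau}\,y_\sigma^{-1}=y_\tau^{q'}$. The possible values
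of $y_\tau$ are thus the $b\in G$ with $\varphi_\sigma(b)\sim b$. By fact 3,
orthogonality over $F'$ is condition (ii) for this one element $\sigma$. As $F'$
varies, $\sigma$ runs, modulo inertia, through the positive powers of the
Frobenius of $F$. These are dense in the unramified quotient of $\Gamma_F$, so we
obtain all of (ii).
\end{proof}

\begin{rem}
Case (b) is restated in \cite[Th\'eor\`eme 4.22]{LA14} in terms of evaluation at
the points of $V(F')$. That restatement uses the surjectivity of
$V(F')\to H^1(F',G)$, which comes from the vanishing of $H^1(F',G')$. The formulas
proved here do not depend on this vanishing.
\end{rem}

\end{document}
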